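\documentclass[11pt]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Subsums as Sumsets Beyond the Cauchy--Davenport Bound]{Representing Sequence Subsums as Sumsets Beyond the Cauchy--Davenport Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a sequence over an abelian group in which no element occurs more than $n\geq 3$ times. Grynkiewicz proved that $S$ can be split into $n$ sets of near equal size whose sumset either equals the set $\Sigma_n(S)$ of $n$-term subsums or has at least $|S|-n+1$ elements. We raise this threshold. For $n<|S|<2n$, it can be replaced by $2(|S|-n)$, which is optimal for every such $n$ and $|S|$. For arbitrary lengths, it can be replaced by $|S|-\nu-12$, where $\nu$ is the largest number of equal sized parts that consist of a periodic set and one further point. This determines the optimal threshold up to an absolute additive constant whenever $|S|\geq n(n+2)$. The results allow an additional fixed summand $X$.
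\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Basic Notation} We use the notation of \cite{Equi}. Let $G$ be an abelian group. A sequence $S\in\mathcal F(G)$ is a finite unordered list of elements of $G$. It has length $|S|$, support $\supp(S)$ and maximum multiplicity $\mathsf h(S)$, and $g^{[k]}$ stands for $k$ copies of $g$. The sums of the $n$-term subsequences of $S$ form the set $\Sigma_n(S)$. Intervals consist of integers. We write $\sH(A)=\{g: g+A=A\}$ for the stabilizer of $A\subseteq G$, and $\phi_K$ for the quotient map modulo $K\leq G$. The set $A$ is \emph{$K$-periodic} if $K\leq\sH(A)$, and \emph{periodic} if $\sH(A)$ is nontrivial.

A \emph{setpartition of $S$} is a sequence $\sA=A_1\bdot\ldots\bdot A_n$ of nonempty sets whose elements, taken together, are the terms of $S$. It is \emph{equitable} if the sizes $|A_i|$ differ by at most one. An equitable setpartition exists whenever $\mathsf h(S)\leq n\leq |S|$.

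\subsection*{Background} The basic lower bound for sumsets is due to Kneser \cite[Theorem 6.1]{Gbook}.

\begin{theirtheorem}[Kneser's Theorem]
Let $A_1,\ldots,A_n\subseteq G$ be finite and nonempty, and let $H=\sH(\sum_{i=1}^nA_i)$. Then $|\sum_{i=1}^nA_i|\geq\sum_{i=1}^n|A_i+H|-(n-1)|H|$.
\end{theirtheorem}

Every setpartition of $S$ satisfies $\sum_{i=1}^nA_i\subseteq\Sigma_n(S)$. Grynkiewicz's Partition Theorem \cite{ccd} \cite[Theorem 14.1]{Gbook} provides one for which the sumset is either large or all of $\Sigma_n(S)$. In this way, theorems about sumsets become theorems about subsums. Further structure for large $n$ was found in \cite{IttII}. The main theorem of \cite{Equi} makes the setpartition equitable and adds a fixed summand. For $n\geq3$ and setpartitions of the whole sequence, it reads as follows.

\begin{theirtheorem}[{\cite[Theorem 1.1]{Equi}}]\label{thm-old}
Let $G$ be an abelian group, let $n\geq3$, let $X\subseteq G$ be finite and nonempty, and let $S\in\mathcal F(G)$ with $\mathsf h(S)\leq n\leq|S|$. Then $S$ has an equitable setpartition $A_1\bdot\ldots\bdot A_n$ such that either
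\begin{itemize}
\item[1.] $|X+\sum_{i=1}^nA_i|\geq|X|+|S|-n$, or
\item[2.] $X+\sum_{i=1}^nA_i=X+\Sigma_n(S)$ and $|A_i\setminus Z|\leq1$ for all $i$, where $H=\sH(X+\Sigma_n(S))$ and $Z=\bigcap_{i=1}^n(A_i+H)$.
\end{itemize}
\end{theirtheorem}

In all these results, ``large'' refers to the Cauchy--Davenport bound of Item 1. We show that the representation of $X+\Sigma_n(S)$ as a sumset persists well past this bound. Call a set $A$ \emph{pointed} if $A\setminus\{a\}$ is periodic or empty for some $a\in A$. Let $\nu(\sA)$ be the largest number of pointed sets of one common size among $A_1,\ldots,A_n$.

\begin{theorem}\label{thm-main}
Let $G$ be an abelian group, let $n\geq3$, let $X\subseteq G$ be finite and nonempty, and let $S\in\mathcal F(G)$ with $\mathsf h(S)\leq n\leq|S|$. Then $S$ has an equitable setpartition $\sA=A_1\bdot\ldots\bdot A_n$ such that either
\begin{itemize}
\item[1.] $|X+\sum_{i=1}^nA_i|\geq|X|+|S|-\min\{n,\,\nu(\sA)+13\}$, or
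\item[2.] $X+\sum_{i=1}^nA_i=X+\Sigma_n(S)$.
\end{itemize}
\end{theorem}

For example, suppose $|S|\geq2n$ and $G$ has no element of prime order at most $|S|/n$. Then no $A_i$ is pointed, and the bound is $|X|+|S|-13$. For $|S|<2n$, we obtain the exact threshold.

\begin{theorem}\label{thm-short}
Let $G$ be an abelian group, let $X\subseteq G$ be finite and nonempty, and let $S\in\mathcal F(G)$ with $\mathsf h(S)\leq n<|S|<2n$. Then $S$ has an equitable setpartition $A_1\bdot\ldots\bdot A_n$ such that either
\begin{itemize}
\item[1.] $|X+\sum_{i=1}^nA_i|\geq|X|+2(|S|-n)-1$, or
\item[2.] $X+\sum_{i=1}^nA_i=X+\Sigma_n(S)$.
\end{itemize}
\end{theorem}

To measure the gain, let $\gamma(n,m)$ be the supremum of all integers $\gamma$ with the following property: for all $G$, $X$ and $S$ with $\mathsf h(S)\leq n$ and $|S|=m$, some equitable setpartition of $S$ has
$$\Big|X+\sum_{i=1}^nA_i\Big|\geq\min\{|X+\Sigma_n(S)|,\ |X|+m-n+\gamma\}.$$
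Theorem \ref{thm-old} gives $\gamma(n,m)\geq0$.

\begin{corollary}\label{cor}
Let $n\geq3$ and $m=kn+r>n$ with $0\leq r<n$.
\begin{itemize}
\item[1.] If $k=1$, then $\gamma(n,m)=r-1$.
\item[2.] If $k=2$, then $\gamma(n,m)\geq n-r-13$.
\item[3.] If $k\geq3$, then $\gamma(n,m)\geq\min\{r,n-r\}-13$. If $k\geq n+2$, then also $\gamma(n,m)\leq\min\{r,n-r\}+1$.
\end{itemize}
\end{corollary}

We do not claim that $13$ is the best constant, nor that the lower bounds are near optimal throughout the range $2\leq k\leq n+1$.

The theorem in \cite{Equi} also involves a subgroup $L\leq\sH(X)$ and a subsequence $S'$ with $\mathsf h(\phi_L(S'))\leq n\leq |S'|$. When $S'$ has maximal length, $X+\Sigma_n(S')=X+\Sigma_n(S)$, and our theorems carry over by applying them to $\phi_L(X)$ and $\phi_L(S')$. For shorter $S'$, the old threshold cannot be raised. Indeed, if $S=0^{[n]}\bdot1^{[n]}\in\mathcal F(\Z)$ and $|S'|<2n$, every setpartition of $S'$ has a sumset of size $|S'|-n+1<|\Sigma_n(S)|$.

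Our proofs use extremal setpartitions, as do those in \cite{ccd} and \cite{Equi}, and Lemma \ref{lem-exchange} adapts an exchange from the proof of \cite[Lemma 2.7]{Equi}. Above the old threshold, the sumset can be aperiodic. We show that the summands are then close to arithmetic progressions, apart from a common periodic part, and that their terms can be ordered like integers. The closest precedents for Theorem \ref{thm-short} are the structure theorems for zero-sum free sequences of Savchev and Chen \cite{SC1}, Yuan \cite{Yuan} and Lev \cite{Lev}, and the description in \cite{SC2} of the sequences over $\Z/n\Z$ with $|S|>\frac32n-1$ and $0\notin\Sigma_n(S)$. Lemma \ref{lem-smooth} is a relative of those results.

\section{Improved Bounds for General $n$}\label{sec-gen}

In proving Theorems \ref{thm-main} and \ref{thm-short}, we may assume that \emph{$G$ is finite and nontrivial}. Indeed, the group generated by $X\cup\supp(S)$ has a finite quotient into which both $X+\Sigma_n(S)$ and $\supp(S)+\supp(S)$ inject. Passing to it preserves the relevant cardinalities, and does not change which subsets of $\supp(S)$ are periodic.

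For nonempty $A,B\subseteq G$, $u\in G$ and $K\leq G$, put
\begin{gather*}
e(A,B)=|A+B|-|A|-|B|+1,\\
\lambda_A(u)=|(A+u)\setminus A|,\qquad \rho_K(A)=|A+K|-|A|.
\end{gather*}
A \emph{$K$-slice} of $A$ is a nonempty intersection of $A$ with a $K$-coset. It is \emph{partial} if it is not the whole coset. An element $a$ is \emph{$K$-isolated} in $A$ if $\{a\}$ is a $K$-slice. For nontrivial $K$, we call $A$
\begin{itemize}
\item \emph{$K$-pointed} if $A\setminus\{a\}$ is $K$-periodic (possibly empty) for some $a\in A$,
\item \emph{$K$-punctured} if $\rho_K(A)=1$, and
\item \emph{$K$-dense} if $\rho_K(A)\leq|K|-1$ and $A$ has no $K$-isolated element.
\end{itemize}
A set with $\rho_K(A)\leq|K|-1$ is either $K$-dense or $K$-pointed.

We need two classical results. The first is the Kemperman--Scherk Theorem. The second is the aperiodic case of the Kemperman Structure Theorem \cite{Kemp} \cite[Theorem 9.1]{Gbook}; the elementary type omitted here gives a periodic sumset.

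\begin{theirtheorem}\label{thm-kemp}
Let $A,B\subseteq G$ be nonempty.
\begin{itemize}
\item[1.] If some element of $A+B$ has a unique expression, then $e(A,B)\geq0$.
\item[2.] Suppose $A+B$ is aperiodic and $e(A,B)=0$. Then there is a nontrivial $M\leq G$ such that $A$, $B$ and $A+B$ each have exactly one partial $M$-slice. These slices are $A^0$, $B^0$ and $A^0+B^0$, where $e(A^0,B^0)=0$. Moreover, either \textup{(a)} $\min\{|A^0|,|B^0|\}=1$, or $|A^0|,|B^0|\geq2$ and one of the following holds: \textup{(b)} $A^0$ and $B^0$ are arithmetic progressions with a common difference; \textup{(c)} $|A^0+B^0|=|M|-1$.
\end{itemize}
\end{theirtheorem}

Let $g\neq0$ and $K=\la g\ra$. For $u\in K$, let $\|u\|=\min\{|t|:u=tg\}$. We call $Y$ \emph{$g$-linear} if $\lambda_Y(g)=1$. Equivalently, $Y$ has exactly one partial $K$-slice, and this slice has the form $y+[0,w]g$. We call it the \emph{arc} of $Y$, and $w(Y)=w\leq|K|-2$ is the \emph{width}. A sum of $g$-linear sets is either $K$-periodic or $g$-linear. In the latter case its arc is the sum of the arcs, and the widths add.

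A \emph{hull} of $A$ is a $g$-linear set $\hat A$ with $A\subseteq\hat A\subseteq A+K$ whose arc has both ends in $A$. The elements of $\hat A\setminus A$ are \emph{holes}. If there are at most $\ell$ holes, then $A+[0,\ell]g=\hat A+[0,\ell]g$. A $g$-linear set of width $\ell$ has $[0,\ell]g$ as a summand. Therefore
\begin{equation}\label{eq-fill}
Y+A=Y+\hat A\quad\text{whenever $Y$ is $g$-linear and $w(Y)\geq|\hat A\setminus A|$}.
\end{equation}

\begin{lemma}\label{lem-lambda}
Suppose $Y$ has exactly one partial $K$-slice $Y^0$, and let $m=\min\{|Y^0|,|K|-|Y^0|\}$.
\begin{itemize}
\item[1.] If $u\notin K$, then $\lambda_Y(u)\geq m$.
\item[2.] If $K=\la g\ra$ and $Y$ is $g$-linear, then $\lambda_Y(u)=\min\{\|u\|,m\}$ for $u\in K$. Thus $Y$ is aperiodic, and if $m\geq2$, then $\lambda_Y(u)=1$ only for $u=\pm g$.
\item[3.] If $|K|\geq3$ and $Y$ differs in one element from a $K$-periodic set $P$, then $\lambda_Y(u)\leq1$ implies $P+u=P$.
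\end{itemize}
\end{lemma}

\begin{proof}
The symmetric difference of $Y$ and $Y+u$ has size $2\lambda_Y(u)$. If $u\notin K$, it has at least $m$ elements in each of $Y^0+K$ and $Y^0+u+K$, giving Item 1. Item 2 is a direct count in a cycle. In Item 3, $\lambda_P(u)$ is at most $2$ and divisible by $|K|$.
\end{proof}

\begin{lemma}\label{lem-slice}
Suppose $Y+A$ is not $K$-periodic.
\begin{itemize}
\item[1.] If $Y$ is $K$-punctured, then either $e(Y,A)\geq|K|-2$, or $Y+A$ is $K$-punctured and $\rho_K(A\setminus\{a\})\leq e(Y,A)$ for some $a\in A$.
\item[2.] If $K=\la g\ra$, $Y$ is $g$-linear and $e(Y,A)<w(Y)$, then $A$ has a hull $\hat A$ with at most $e(Y,A)$ holes, and $Y+A=Y+\hat A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y^0$ be the partial slice of $Y$. The partial slices of $Y+A$ have the form $Y^0+A^1,\ldots,Y^0+A^t$, where $t\geq1$ and the $A^s$ are slices of $A$. Each gives a unique expression element modulo $K$. Hence $|\phi_K(Y+A)|\geq|\phi_K(Y)|+|\phi_K(A)|-1$ by Theorem \ref{thm-kemp}.1. With $A^*=A\setminus\bigcup_sA^s$, this yields
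\begin{equation}\label{eq-slice}
e(Y,A)+|Y^0|-1\geq\sum_{s=1}^t\big(|Y^0+A^s|-|A^s|\big)+\rho_K(A^*).
\end{equation}
In Item 1, each $A^s$ is a singleton. So $e(Y,A)\geq(t-1)(|K|-2)+\rho_K(A^*)$, and the two alternatives correspond to $t\geq2$ and $t=1$.

In Item 2, let $\ell=w(Y)$. A \emph{gap} of $A^s$ is a maximal progression with difference $g$ in $(A^s+K)\setminus A^s$. The quantity $|Y^0+A^s|-|A^s|$ is the sum of $\min\{\ell,|\Gamma|\}$ over the gaps $\Gamma$, and each $A^s$ has a gap larger than $\ell$. The left side of \eqref{eq-slice} is less than $2\ell$. Hence $t=1$ and only one gap has size at least $\ell$. Filling the other gaps and the cosets met by $A^*$ gives the required hull. Now apply \eqref{eq-fill}.
\end{proof}

\begin{lemma}\label{lem-twosizes}
If $B$ is pointed, $|B|=|A|+1$ and $A+B$ is aperiodic, then $e(A,B)\geq1$.
\end{lemma}

\begin{proof}
Otherwise $e(A,B)=0$ by Kneser's Theorem, and Theorem \ref{thm-kemp}.2 applies. Comparing sizes modulo $|M|$ gives $|B^0|=|A^0|+1$. Let $B$ be $L$-pointed. Then $|L|$ divides $|A|$, and $\lambda_B(u)=1$ for all nonzero $u\in L$.

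In case (a), $|M|$ divides $|A|-1$, so $L\cap M$ is trivial. Lemma \ref{lem-lambda}.1 forces $|M|=3$, and then $B$ is $(M+L)$-punctured by Lemma \ref{lem-lambda}.3. By Lemma \ref{lem-slice}.1, $A$ is $(M+L)$-pointed. Thus $|L|$ also divides $|A|-1$, which is impossible.

In case (b), let $g$ be the difference. Its order is at least $2|A^0|+1\geq|B^0|+2$, so Lemma \ref{lem-lambda}.2 gives $g\in L$. But $B$ has no $\la g\ra$-isolated element, a contradiction.

In case (c), $|M|=2|A^0|+1\geq|B^0|+2$, so $L\leq M$ by Lemma \ref{lem-lambda}.1. Then $|L|$ divides both $|A^0|$ and $2|A^0|+1$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem-core}
Let $W=X+A_1+\ldots+A_s$ be aperiodic, where $s\geq2$ and no $A_i$ is pointed. Let $W_i$ be this sum with $A_i$ omitted. Suppose $e(W_i,A_i)=0$ for all $i$, and $W$ is not $M$-punctured for any $M$ with $|M|\geq4$. Then there is some $g$ such that every $A_i$ is $g$-linear.
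\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-kemp}.2 to each pair $(W_i,A_i)$, obtaining $M_i$ and $A_i^0$. Let $E_i=(W+M_i)\setminus W$. By hypothesis, $|A_i^0|\geq2$ and case (c) does not occur. If (b) holds for $j$ with difference $g$, then $A_j$ and $W$ are $g$-linear and $2\leq w(W)\leq|\la g\ra|-3$. By Lemma \ref{lem-lambda}.2,
\begin{equation}\label{eq-unique}
\lambda_W(u)=1\quad\text{if and only if}\quad u=\pm g.
\end{equation}
It therefore suffices to rule out (a).

Suppose (a) holds for $i$. Then $W_i$ is $M_i$-pointed, say with isolated element $y$. Take $j\neq i$ and write $y=y'+a$ with $a\in A_j$ and $y'+A_j\subseteq W_i$. Then $a$ is $M_i$-isolated in $A_j$. It is not $M_j$-isolated, so $a+u\in A_j$ for some $u\in M_j\setminus M_i$. Now $y+u+M_i\subseteq W_i$. Hence $E_i+u\subseteq W$, and so $E_i\subseteq E_j$.

If (b) holds for $j$, we may take $u=\pm g$. Then $|E_i|=1$ by Lemma \ref{lem-lambda}.1. Thus $\lambda_W(v)=1$ for all nonzero $v\in M_i$, contrary to \eqref{eq-unique} and $u\notin M_i$.

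If (a) holds for $j$, then $E_i=E_j$ by symmetry. This set lies in a coset of $L=M_i\cap M_j$, and $W\cup E_i$ is $(M_i+M_j)$-periodic. As $|M_i+M_j|\geq4$, the hypothesis gives $|E_i|\geq2$, so $L$ is nontrivial. The set $(A_j+M_j)\setminus A_j$ is a translate of $E_j$, so $A_j$ has at most one partial $L$-slice. Since $a$ is $L$-isolated, $A_j$ is pointed, a contradiction.
\end{proof}

We say that $A$ is an \emph{$H$-anchor} for $B$ if $A$ has no $H$-isolated element, $A\subseteq B+H$, and $|B\setminus(A+H)|\leq1$. We compare families of sets by their \emph{$H$-score}, which is the lexicographically ordered pair
$$\Big(\sum_i|\phi_H(A_i)|,\ -\sum_i|\phi_H(A_i)|^2\Big).$$

\begin{lemma}\label{lem-exchange}
Let $K\leq H$, let $A$ be $K$-dense, and let $||A|-|B||\leq1$. Suppose $A$ is not an $H$-anchor for $B$. Then the terms of $A\bdot B$ have an equitable setpartition $A'\bdot B'$ with larger $H$-score and with $A+B+K\subseteq A'+B'+K$. If $\rho_K(A)\leq|K|-2$, then also $|A'+K|>|A+K|$.
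\end{lemma}

\begin{proof}
Let $U\subseteq A$ consist of one element from each $K$-coset that meets $A$ but not $B$. Put $s=|U|$ and $B^*=B\setminus(A+K)$. Then
\begin{equation}\label{eq-room}
|B^*|\geq|B|-|A|-\rho_K(A)+s|K|\geq(s-1)|K|.
\end{equation}
If $s\geq2$, this gives $|B^*|\geq s+1$; here we use that $\rho_K(A)=0$ when $|K|=2$. We will choose $T\subseteq B^*$ and set
$$A'=(A\setminus U)\cup T,\qquad B'=(B\setminus T)\cup U.$$
Both $A'+K$ and $B'+K$ contain $A$, which gives the inclusion of sumsets. It also gives
$$|\phi_H(A')|+|\phi_H(B')|\geq|\phi_H(A\cup B)|+|\phi_H(A)|.$$

Suppose $A\nsubseteq B+H$. Then $s\geq1$, and the first coordinate of the score increases. Take $|T|=s$ if possible. Otherwise \eqref{eq-room} forces $s=1$, $|B|=|A|-1$ and $\rho_K(A)=|K|-1$, and we take $T=\emptyset$.

Suppose $A\subseteq B+H$. Then there are distinct $b,b'\in B\setminus(A+H)$. Choose $T$ of size $\max\{s,1\}$ with $b\in T$ and $b'\notin T$. If $s=0$ and $|B|\leq|A|$, also replace $U$ by $\{a\}$ for some $a\in A\setminus B$; this does not affect the observations above. Both $\phi_H(A')$ and $\phi_H(B')$ properly contain $\phi_H(A)$. So if the first coordinate of the score is unchanged, the second increases.

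In all cases the sizes are preserved or interchanged. Finally, $T\neq\emptyset$ when $\rho_K(A)\leq|K|-2$.
\end{proof}

Given $X$ and an equitable setpartition $\sA$ of $S$, and for $F\subseteq[1,n]$, let
$$V_F=X+\sum_{i\in F}A_i,\qquad\eps(F)=|V_F|-|X|-\sum_{i\in F}(|A_i|-1).$$
Write $V=V_{[1,n]}$, $\eps=\eps([1,n])$ and $H=\sH(V)$. We call $\sA$ \emph{extremal} if $|V|$ is maximal among equitable setpartitions of $S$, and the $H$-score of $\sA$ is maximal among those with the same $V$. ``Anchor'' will mean $H$-anchor.

We will use the following observation \cite[Lemma 2.4]{Equi}. If $Z$ is $H$-periodic, then
\begin{equation}\label{eq-formal}
Z\subseteq A_i+H\text{ and }|A_i\setminus Z|\leq1\text{ for all $i$}\quad\Longrightarrow\quad V=X+\Sigma_n(S).
\end{equation}
Indeed, among any $n$ terms, those outside $Z$ come from distinct sets, and the other sets supply the rest modulo $H$.

\begin{lemma}\label{lem-anchor}
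Let $\sA$ be extremal and $n\geq 2$.
\begin{itemize}
\item[1.] If $i\neq j$, $A_i$ is $K$-dense and $V_{[1,n]\setminus\{i,j\}}$ is $K$-periodic, then $A_i$ is an anchor for $A_j$.
\item[2.] If $\eps(F)>\eps$ and $R=[1,n]\setminus F$ has $|R|\geq3$, then some $A_i$ is an anchor for every $A_j$ with $j\in R$.
\item[3.] If every two sets of $\sA$ have a common anchor in $\sA$, then $V=X+\Sigma_n(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
1. We have $K\leq H$. If the statement failed, Lemma \ref{lem-exchange} would give an equitable setpartition of larger score whose sumset contains $V$.

2. Apply Theorem \ref{thm-old} to the terms of the $A_i$ with $i\in R$, using $V_F$ in place of $X$. Its first alternative contradicts the maximality of $|V|$. So we obtain sets $B_i$ for which $V_F+\sum_{i\in R}B_i$ contains $V$, and hence equals $V$. Moreover, $|B_i\setminus Z|\leq1$, where $Z=\bigcap_{i\in R}(B_i+H)$.

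We have $|\phi_H(A_i)|\leq|\phi_H(Z)|+|A_i\setminus Z|$, and the corresponding bound is an equality for each $B_i$. The first coordinate of the score therefore forces equality for each $A_i$ with $i\in R$, so $Z\subseteq A_i+H$. The second coordinate then forces $|A_i\setminus Z|\leq1$. Since $\eps<\eps(F)$, Kneser's Theorem gives some $i\in R$ with $\rho_H(A_i)\leq|H|-2$. This $A_i$ has no $H$-isolated element. Hence $A_i+H=Z$, and $A_i$ is the required anchor.

3. Some set, say $A_1$, has no $H$-isolated element. Let $A_i$ be a common anchor for $A_1$ and $A_j$. An element of $A_1\setminus(A_i+H)$ would be $H$-isolated, so $A_i+H=A_1+H$. Thus \eqref{eq-formal} applies with $Z=A_1+H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sA$ be extremal, let $\nu=\nu(\sA)$, and suppose $V\neq X+\Sigma_n(S)$. By Lemma \ref{lem-anchor}.3, two of the sets have no common anchor. Remove their indices and one more from $[1,n]$, and call the remainder $\Omega$. By Lemma \ref{lem-anchor}, every $F\subseteq\Omega$ has the following properties.
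\begin{itemize}
\item[R1.] $\eps(F)\leq\eps$.
\item[R2.] If $V_F$ is $K$-periodic, then no $A_i$ with $i\in\Omega\setminus F$ is $K$-dense.
\end{itemize}
In particular, $\eps\geq\eps(\emptyset)=0$. We may therefore assume, for a contradiction, that
\begin{equation}\label{eq-small}
\eps\leq n-\nu-14.
\end{equation}

\subsection*{Claim A} Let $F\subseteq\Omega$ and $Y=V_F$. Among any two sets indexed by $\Omega\setminus F$, there is one, say $A$, with the following properties: $e(Y,A)\geq0$, and if $Y$ is periodic and $e(Y,A)=0$, then $A$ is $\sH(Y)$-pointed.

\begin{proof}
Call the sets $A$ and $B$. We may assume $e(Y,A),e(Y,B)\leq0$. Let $K_1=\sH(Y+A)$ and $K_2=\sH(Y+B)$, labelled so that $|K_1|\leq|K_2|$. Let $L=K_1\cap K_2\geq\sH(Y)$. Kneser's Theorem gives
$$\rho_{K_1}(Y)+\rho_{K_1}(A)\leq|K_1|-1+e(Y,A),\qquad\rho_{K_2}(Y)<|K_2|.$$

We first show that $\rho_{K_1}(Y)\geq|K_1|-|L|$, by a count familiar from proofs of Kneser's Theorem. We may assume $K_1\nleq K_2$. Then $Y+K_2$ is not $K_1$-periodic, so some $(K_1+K_2)$-coset meets $Y$ without lying in $Y+K_2$. It consists of $\alpha=|K_2/L|$ cosets of $K_1$, and also of $\beta=|K_1/L|\leq\alpha$ cosets of $K_2$. Say $Y$ meets $a$ of the former and $b<\beta$ of the latter. Then
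$$\rho_{K_1}(Y)\geq a(\beta-b)|L|,\qquad\rho_{K_2}(Y)\geq b(\alpha-a)|L|.$$
If the desired bound fails, then $a+\beta-b-1\leq a(\beta-b)\leq\beta-2$, so $a<b<\alpha$. But then $b(\alpha-a)\geq b+\alpha-a-1\geq\alpha$, contradicting $\rho_{K_2}(Y)<|K_2|$.

It follows that $\rho_L(A)\leq\rho_{K_1}(A)\leq|L|-1+e(Y,A)$. If $L$ is trivial, we are done. Otherwise $A$ is not $L$-dense, by R2 applied to $Y+B$. Hence $A$ is $L$-pointed and $e(Y,A)=0$.
\end{proof}

Let $N=\{i\in\Omega:A_i\text{ is not pointed}\}$, and put $\delta(F)=|F|-\eps(F)$.

\subsection*{Claim B} For every $F\subseteq\Omega$, we have $\delta(F)+|N\setminus F|\geq9$.

\begin{proof}
The sets have sizes $k$ and $k+1$ for some $k$. Count the pointed sets of each size indexed by $\Omega$, and let $\mu$ be the smaller count. Then $|N|+\mu\geq n-3-\nu$, so $\eps\leq|N|+\mu-11$.

Starting from $Y=V_F$, proceed in rounds as long as $\Omega$ indexes two unused pointed sets of each size. In each round, use Claim A to add a pointed set $A$ of size $k$, and then a pointed set $B$ of size $k+1$. No round decreases $\eps(\cdot)$. Suppose a round leaves it unchanged. Then $Y$ is aperiodic, since otherwise $A$ and $B$ would both be $\sH(Y)$-pointed, which their sizes forbid. Also, $Y+A+B$ is periodic, by Kneser's Theorem and Lemma \ref{lem-twosizes}. So this happens at most once.

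There are at least $\mu-|F\setminus N|-1$ rounds. Thus R1 gives $\eps\geq\eps(F)+\mu-|F\setminus N|-2$, and the claim follows.
\end{proof}

Suppose $F\subseteq N$ and $V_F$ is periodic. By Claim A, we can enlarge $F$ within $N$, without increasing $\delta$, until at most one index is left. Hence Claim B gives
\begin{equation}\label{eq-per}
\delta(F)\geq8\quad\text{if $F\subseteq N$ and $V_F$ is periodic}.
\end{equation}
In particular, $X=V_\emptyset$ is aperiodic. Call $F\subseteq N$ \emph{maximum} if it has the largest cardinality subject to $V_F$ being aperiodic. Then
\begin{equation}\label{eq-max}
\delta(F)\geq7\quad\text{if $F$ is maximum}.
\end{equation}
This follows from Claim B if $|N\setminus F|\leq1$. Otherwise, add one index by Claim A and use \eqref{eq-per}.

Given $g\neq0$ and $K=\la g\ra$, call $F\subseteq[1,n]$ \emph{filled} if $V_F$ is not $K$-periodic and there are hulls with $V_F=\hat X+\sum_{i\in F}\hat A_i$. In this case $V_F$ is $g$-linear, and thus aperiodic. Write $h_0=|\hat X\setminus X|$, $h_i=|\hat A_i\setminus A_i|$ and $w_i=w(\hat A_i)$.

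\subsection*{Claim C} Let $F$ be filled. Suppose $p$ of its sets are $K$-pointed and $f$ of them have $h_i=0<w_i$. Then
\begin{equation}\label{eq-holes}
f\geq\delta(F)-p+h_0+\sum_{i\in F}\max\{h_i-1,0\}.
\end{equation}
If $p=0$, the following also hold.
\begin{itemize}
\item[1.] $w(V_F)\geq\delta(F)$.
\item[2.] If $\delta(F)\geq3$, then deleting at most two indices from $F$ leaves a filled set, with the same hulls.
\item[3.] If $j\notin F$, $\delta(F\cup\{j\})\geq2$ and $V_F+A_j$ is not $K$-periodic, then $F\cup\{j\}$ is filled.
\end{itemize}

\begin{proof}
Kneser's Theorem, applied to the hulls, gives $\eps(F)\geq h_0+\sum_{i\in F}h_i$. A set with $h_i=w_i=0$ is $K$-pointed, so at least $|F|-p-f$ indices have $h_i\geq1$. This proves \eqref{eq-holes}. Item 1 follows since $w(V_F)\geq f$.

In Item 2, the remaining sets with $h_i=0<w_i$ have a $g$-linear sum of width at least $f-2$. By \eqref{eq-holes}, this is at least $h_0$ and at least each $h_i$. Hence \eqref{eq-fill} lets us replace every summand by its hull.

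In Item 3, $e(V_F,A_j)=1+\delta(F)-\delta(F\cup\{j\})<w(V_F)$, so Lemma \ref{lem-slice}.2 applies.
\end{proof}

\subsection*{Claim D} For some $g$, there is a filled set $F^*\subseteq\Omega$ with $\delta(F^*)\geq7$. It indexes no $K$-pointed set, and it indexes all but at most five of the other sets of $\sA$.

\begin{proof}
Let $F$ be maximum. For $E\subseteq F$, put $\pi(E)=1$ if $V_E$ is $M$-punctured for some $M$ with $|M|\geq4$, and $\pi(E)=0$ otherwise. Delete indices from $F$ one at a time, for as long as this is possible without decreasing $\delta-\pi$. By \eqref{eq-max}, every set in the resulting chain has $\delta\geq6$. Let $F_0$ be the last one. Since $\eps(F_0)\geq0$ by Kneser's Theorem, we have $|F_0|\geq6$.

For $i\in F_0$, let $e_i=e(V_{F_0\setminus\{i\}},A_i)\geq0$. Since the process has stopped,
$$e_i+\pi(F_0)\leq\pi(F_0\setminus\{i\}).$$
If the right side were $1$, the left side would be at least $2$ by Lemma \ref{lem-slice}.1, because $A_i$ is not pointed. So $e_i=\pi(F_0)=0$. By Lemma \ref{lem-core}, all $A_i$ with $i\in F_0$ are $g$-linear for one $g$, and their widths are positive. Their sum $P$ satisfies
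$$e(P,X)\leq\eps(F_0)<|F_0|\leq w(P),$$
the first inequality by Kneser's Theorem. Thus $F_0$ is filled, by Lemma \ref{lem-slice}.2. Going back along the chain with Claim C.3 shows that $F$ is filled.

Fix $q\in F_0$. Then $F'=F\setminus\{q\}$ is filled by Claim C.2. Since $A_q$ is $K$-dense, R2 shows that $V_E$ is not $K$-periodic for any $E\subseteq\Omega\setminus\{q\}$. Suppose there are distinct $j,j'\in N\setminus F$. By \eqref{eq-per} and \eqref{eq-max}, both $F'\cup\{j\}$ and $F'\cup\{j,j'\}$ have $\delta\geq7$. So both are filled, by Claim C.3. The second then has an aperiodic sumset, although it is larger than $F$. Hence $|N\setminus F'|\leq2$.

Finally, add to $F'$, one at a time, all $i\in\Omega$ for which $A_i$ is pointed but not $K$-pointed. Claim B gives $\delta\geq7$ at each step, so Claim C.3 applies throughout. The resulting set is $F^*$.
\end{proof}

From now on, we fix $g$, $K$, $F^*$ and its hulls. The $K$-pointed sets of $\sA$ all have the same size, so there are at most $\nu$ of them. By \eqref{eq-small}, $|F^*|\geq n-\nu-5\geq\eps+9$.

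A \emph{modification at $i,j$} is an equitable setpartition $\sA'=A'_1\bdot\ldots\bdot A'_n$ of $S$ with $A'_k=A_k$ for $k\neq i,j$. We allow $\sA'=\sA$, and write $V'=X+\sum_kA'_k$.

\subsection*{Claim E} Let $\sA'$ be a modification at $i,j$ for which $V'$ is not $K$-periodic. Let $D=F^*\setminus\{i,j\}$ and $\ell=w(V_D)$. Then $[1,n]$ is filled for $\sA'$, using the fixed hulls for $X$ and $D$, and hulls with fewer than $\ell$ holes for the other sets.

\begin{proof}
By Claim C, $D$ is filled and $\ell\geq|D|-\eps(D)\geq\eps-\eps(D)+7$. In particular, $\ell\geq7$ by R1. As $|V'|\leq|V|$,
\begin{equation}\label{eq-budget}
|V'|-|V_D|-\sum_{k\notin D}(|A'_k|-1)\leq\eps-\eps(D)\leq\ell-7.
\end{equation}

Suppose $H'=\sH(V')$ is nontrivial, and let $B$ be a $g$-linear summand of $V'$. If an element of the arc of $B$ were congruent modulo $H'$ to another element of $B$, then $B+H'$ would contain the whole $K$-coset of the arc. This would make $V'$ $K$-periodic. So every element of the arc is $H'$-isolated. Consequently, $\rho_{H'}(V_D)\geq(\ell+1)(|H'|-1)$, and $\rho_{H'}(A'_k)\geq|H'|-1$ whenever $A'_k$ is $K$-pointed. At most seven $A'_k$ with $k\notin D$ are not $K$-pointed. By Kneser's Theorem, the left side of \eqref{eq-budget} is at least $(\ell-6)(|H'|-1)\geq\ell-6$, a contradiction.

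Thus $V'$ is aperiodic. Add the $A'_k$ with $k\notin D$ to $V_D$ one at a time. Each step has $e\geq0$ by Kneser's Theorem, and so $e<\ell$ by \eqref{eq-budget}. Since the width never decreases, Lemma \ref{lem-slice}.2 applies at every step.
\end{proof}

\subsection*{Claim F} $V$ is not $K$-periodic, and the sets $A_j+K$ are all equal.

\begin{proof}
By \eqref{eq-holes}, some index in $F^*$, say $1$, has $h_1=0<w_1$. Consider a modification at $1,j$, and let $\ell=w(V_{F^*\setminus\{1,j\}})$. Then $\ell+w_1\leq|K|-2$, so $\rho_K(A_1)>\ell$. Suppose $B\in\{A'_1,A'_j\}$ has $|B+K|>|A_1+K|$. A hull of $B$ has at least $|A_1+K|+1$ elements, while $|B|\leq|A_1|+1$. It therefore has more than $\ell$ holes. By Claim E,
\begin{equation}\label{eq-extra}
\max\{|A'_1+K|,|A'_j+K|\}>|A_1+K|\quad\Longrightarrow\quad V'\text{ is $K$-periodic}.
\end{equation}

Suppose $V$ is $K$-periodic, so $K\leq H$. There is some $A_j$ for which $A_1$ is not an anchor, and $j\neq1$. Lemma \ref{lem-exchange} and \eqref{eq-extra} give a modification of larger score with $V'=V'+K\supseteq V$. This contradicts extremality. So $V$ is not $K$-periodic.

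If $A_1\nsubseteq A_j+K$, then Lemma \ref{lem-exchange}, with $K$ in place of $H$, and \eqref{eq-extra} give $V'\supseteq V+K$. This contradicts the maximality of $|V|$. Hence $A_1+K\subseteq A_j+K$, and \eqref{eq-extra} with $\sA'=\sA$ gives equality.
\end{proof}

It remains to arrange the terms within a single coset. Call a modification \emph{admissible} if $A'_k+K=A_k+K$ for all $k$. Then $V'+K=V+K$ and $|V'|\leq|V|$, so $V'$ is not $K$-periodic, and Claim E supplies hulls $\hat A'_k$. Their arcs lie in a single $K$-coset. Otherwise, interchanging the cosets of two arcs would show that $V'$ contains the whole coset of its own arc. Each modification retains all but two of the hulls for $F^*$, and $|F^*|\geq9$, so this coset does not depend on the modification. After translating $S$, we may take it to be $K$.

Fix such hulls for $\sA$ itself, with parameters $h_k$ and $w_k$ for $k\in[1,n]$. For any admissible modification,
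$$|V'|=|V+K|-|K|+1+w(\hat X)+\sum_kw(\hat A'_k),$$
and therefore $\sum_kw(\hat A'_k)\leq\sum_kw_k$.

By \eqref{eq-small} and \eqref{eq-holes}, the number $f$ of indices with $h_k=0<w_k$ satisfies $f\geq14+\sum_k\max\{h_k-1,0\}$. Re-index so that $A_1$ has the least width among these $f$ sets. Equitability and Claim F give $w_k\leq w_1+1+h_k$. Thus, for distinct $1,i,j$,
$$w_1+w_i+w_j\leq3w_1+f-10\leq(f-3)w_1.$$
Since $\sum_kw_k<|K|$, it follows that
\begin{equation}\label{eq-half}
w_1+w_i+w_j<|K|/2.
\end{equation}
Also $|K|>fw_1\geq f\geq h_k+2$, so each $K$-slice of $A_k$ outside $K$ has at least two elements.

Let $\diam B=\max\{\|x-y\|:x,y\in B\cap K\}$. Then $\diam A'_k\leq w(\hat A'_k)$, and $\diam A_k=w_k$ by \eqref{eq-half}. So every admissible modification at $i,j$ satisfies
\begin{equation}\label{eq-diam}
\diam A'_i+\diam A'_j\leq w_i+w_j.
\end{equation}

\subsection*{Claim G} The arc of each $\hat A_j$ meets the arc of $A_1$.

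\begin{proof}
Suppose not. Up to translation, the two arcs are $[0,w_1]g$ and $[a,b]g$ with $w_1<a\leq b<|K|$. Put $\alpha=a-w_1$ and $\beta=|K|-b$. By symmetry, we may assume $\alpha\leq\beta$. Exchange the terms $w_1g\in A_1$ and $ag\in A_j$. If $a=b$, then $\diam A'_1\geq\min\{w_1+\alpha,\beta\}>w_1$, since $|K|>3w_1$. If $a<b$, then
$$\diam A'_1+\diam A'_j\geq\min\{w_1+\alpha,w_j+\beta\}+\min\{w_j+\alpha,w_1+\beta\}.$$
This exceeds $w_1+w_j$, since $\alpha+\beta>w_1+w_j$ by \eqref{eq-half}. Both cases contradict \eqref{eq-diam}.
\end{proof}

Lift the arc of $A_1$ to an interval of $\Z$ along $t\mapsto tg$, and lift every other arc to an interval meeting it. Let $B_k\subseteq\Z$ be the resulting lift of $A_k\cap K$. By \eqref{eq-half}, the lift preserves distances within any $B_i\cup B_j$.

Suppose the two smallest elements $u_1<u_2$ of some $B_j$ are both less than $\min B_i$. Move $u_1g$ from $A_j$ to $A_i$. If $|A_j|>|A_i|$, this interchanges the sizes. Otherwise $|A_i\setminus A_j|\geq|A_j\setminus A_i|\geq2$, and we also move an element of $A_i\setminus A_j$ other than $(\max B_i)g$ into $A_j$. The result is admissible, and
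$$\diam A'_i+\diam A'_j\geq(\max B_i-u_1)+(\max B_j-u_2)>w_i+w_j,$$
contrary to \eqref{eq-diam}. Hence the minima of the $B_k$ are the $n$ smallest lifted terms. By symmetry, the maxima are the $n$ largest. So any sum of $n$ terms of $S$ from $K$ lies in the sum of the arcs of the $\hat A_k$.

Now let $z$ be the sum of some $x\in X$ and $n$ terms of $S$. By Claim F, $z\in V+K$. If $z$ is outside the coset of the arc of $V$, then $z\in V$. Otherwise $x$ lies in the arc of $\hat X$ and all $n$ terms lie in $K$, since any other choice would put the whole coset $z+K$ into $\hat X+\sum_k\hat A_k=V$. Then $z\in V$ by the previous paragraph. Thus $V=X+\Sigma_n(S)$, and this contradiction completes the proof.
\end{proof}

\section{Optimal Bounds for Large $n$}\label{sec-large}

When $n<|S|<2n$, an equitable setpartition consists of pairs and at least one singleton. We call nonzero elements $g_1,\ldots,g_d$ \emph{smooth} if $g_i=\pm w_ig$ for some $g$ and some positive integers $w_i$ such that $\sum_i\{0,w_i\}$ is an interval.

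\begin{lemma}\label{lem-smooth}
Let $g_1,\ldots,g_d$ be nonzero, $C=\sum_i\{0,g_i\}$ and $C_j=\sum_{i\neq j}\{0,g_i\}$. Suppose $X+C$ is aperiodic and $|X+C|\leq|X|+2d-2$. Then either $g_1,\ldots,g_d$ are smooth, or $|X+C|=|X+C_j|+1$ for all $j$.
\end{lemma}

\begin{proof}
By aperiodicity, each summand $\{0,g_i\}$ strictly enlarges any partial sum of the others. So the hypotheses force $d\geq2$. We use induction on $d$. Suppose $Y=X+C_j$ has $|X+C|\geq|Y|+2$. Then the induction hypothesis applies to $Y$. Note that $|C_j|\geq d$ and $|Y|\geq|X|+d-1$.

Kneser's Theorem gives $|C|\leq2d-1<2|C_j|$, so $g_j\in C_j-C_j$. Hence, if the $g_i$ with $i\neq j$ are smooth, then so are $g_1,\ldots,g_d$.

Otherwise, the $g_i$ with $i\neq j$ are not all equal up to sign, and the induction hypothesis shows that $Y$ is $g_i$-linear of positive width for each of them. By Lemma \ref{lem-lambda}.2, $Y$ is $\la g_i\ra$-punctured, with $|\la g_i\ra|\geq3$. By Lemma \ref{lem-lambda}.3, $Y$ is $M$-punctured for $M=\la g_i:i\neq j\ra$. Since $C_j\subseteq M$ is aperiodic, $|M|\geq d+1$. Lemma \ref{lem-slice}.1 now gives $e(Y,\{0,g_j\})\geq|M|-2\geq d-1$. Thus $|X+C|\geq|Y|+d\geq|X|+2d-1$, a contradiction.
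\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-short}]
Let $d=|S|-n$. Call an equitable setpartition \emph{optimal} if it maximizes $|V|$, and assume this maximum is at most $|X|+2d-2$. We must find an optimal setpartition with $V=X+\Sigma_n(S)$. Write the pairs as $A_i=\{a_i,a_i+g_i\}$ for $i\in[1,d]$, and define $C$ and $C_j$ as in Lemma \ref{lem-smooth}. Then $V$ is a translate of $X+C$.

\subsection*{CASE 1} Some optimal setpartition has $H=\sH(V)$ nontrivial.

\smallskip

We may take it to be extremal. Call a pair \emph{inner} if $g_i\in H$, and let $f$ be the number of inner pairs. By \eqref{eq-formal}, we may assume there are a singleton $\{s\}$ and a set $A_j$ disjoint from $s+H$. If $f=d$, we may choose them so that $A_j$ is a pair.

Let $C'$ be the sum of the sets $\{0,g_i\}$ over the inner pairs other than $A_j$, and let $f'$ be their number. None of these $g_i$ stabilizes the sum of $X$ and the others. Otherwise, by Lemma \ref{lem-anchor}.1 with $K=\la g_i\ra$, the pair $A_i$ would be an anchor for both $A_j$ and $\{s\}$, and $A_j$ would meet $s+H$. Consequently,
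\begin{equation}\label{eq-grow}
|X+C'|\geq|X|+f'\quad\text{and}\quad|C'|\geq f'+1.
\end{equation}
So $f'\leq m:=\min\{\rho_H(X),|H|-1\}$, and equality implies $X+C'=X+H$.

Suppose $f<d$. Kneser's Theorem gives $2d-2\geq\rho_H(X)+(d-f)|H|$, whence $2f\geq\rho_H(X)+|H|>2m$. Thus $A_j$ is an inner pair and $f'=m$. By Lemma \ref{lem-anchor}.1, $A_j$ is then an anchor for $\{s\}$, a contradiction.

Suppose $f=d$, and let $Y=X+C'$. The stabilizer of $Y+H$ is $H$, and $a_j-s\notin H$. So some $H$-slice of $Y+a_j-s$ is disjoint from $Y$. It has at least $|C'|$ elements. Replacing $A_j$ and $\{s\}$ by $\{s,a_j\}$ and $\{a_j+g_j\}$ therefore gives a sumset of size at least $|Y|+|C'|$. By \eqref{eq-grow}, this is at least $|X|+2d-1$, a contradiction.

\subsection*{CASE 2} Some optimal setpartition has $V$ aperiodic and $g_1,\ldots,g_d$ smooth.

\smallskip

Label the elements of the pairs so that $g_i=w_ig$. Let $K=\la g\ra$ and $w=\sum_iw_i$. Then $C=[0,w]g$ is aperiodic, and Kneser's Theorem gives $w\leq2d-2$. Let $f$ be the number of \emph{unit} pairs, meaning those with $w_i=1$. Then $f\geq2+\sum_{w_i\geq2}(w_i-2)$, so $f\geq2$ and $f\geq w_i$ for all $i$. It follows that $C_j=[0,w-w_j]g$ and $w-w_j\geq\max\{w_j,d-1\}$ for every $j$.

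Let $Y=X+C_j$. Successive additions of $\{0,g\}$ to $X$ give non-increasing increments. Hence
$$2d-2\geq|V|-|X|\geq(w-w_j+1)\lambda_Y(g)\geq d\lambda_Y(g),$$
and $Y$ is $g$-linear. Its arc has more than $w_j$ elements. As $V$ is aperiodic, the arc also omits more than $w_j$ elements of its coset, and $|V|=|Y|+w_j$. In particular, $|K|\geq2w_j+2$.

Let $\{s\}$ be any singleton. For both $a\in A_j$, optimality gives $\lambda_Y(s-a)\leq w_j$. By Lemma \ref{lem-lambda}, $s-a\in[-w_j,w_j]g$. We claim that
\begin{equation}\label{eq-between}
s\in a_j+[0,w_j]g.
\end{equation}
If not, then $s=a_j-\alpha g=a_j+(w_j+\beta)g$ with $\alpha,\beta\in[1,w_j]$. This gives $\alpha+\beta\geq|K|-w_j\geq w_j+2$, so $w_j\geq2$. In particular, \eqref{eq-between} holds for the unit pairs, so there is a unit pair $\{s,s'\}$. Replace $\{s\}$, $\{s,s'\}$ and $A_j$ by $\{s'\}$, $\{s,a_j\}$ and $\{s,a_j+g_j\}$. At least $f-1$ unit pairs remain and $\alpha,\beta\leq f$. So the new sumset is a translate of $X+[0,w']g$, where $w'=w-1-w_j+\alpha+\beta>w$. This contradicts optimality and proves \eqref{eq-between}.

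All singletons thus lie in any given unit pair. After translating $S$, we may assume that their set of values is $\{0\}$ or $\{0,g\}$, and we lift these to $0$ and $1$. By \eqref{eq-between} and $w_j\leq|K|-2$, each pair lifts to integers $x_j$ and $x_j+w_j$ such that $[x_j,x_j+w_j]$ contains every lifted singleton. The $n$ smallest lifted terms are then the singletons and the $x_j$, and the $n$ largest are the singletons and the $x_j+w_j$. Since $C=[0,w]g$, we obtain $\Sigma_n(S)=\sum_{i=1}^nA_i$.

\subsection*{CASE 3} Neither CASE 1 nor CASE 2 holds.

\smallskip

By Lemma \ref{lem-smooth}, every optimal setpartition has $V$ aperiodic and $|V|=|X+C_j|+1$ for all $j\in[1,d]$. In particular, $\lambda_V(g_j)=1$. Also $d\geq2$.

Suppose $\{s\}$ is a singleton and $A_j$ is a pair with $s\notin A_j$. Let $T=A_j\cup\{s\}$ and $Y=X+C_j$. As $Y$ is aperiodic, all three ways of splitting $T$ into a pair and a singleton are optimal, and $\lambda_Y(u)=1$ for all nonzero $u\in T-T$. So $Y$ is $g_j$-linear. Its width is at most $|\la g_j\ra|-3$, since $V$ is aperiodic. If the width were positive, Lemma \ref{lem-lambda}.2 would give $T-T=\{0,\pm g_j\}$ with $g_j$ of order at least $4$, which is impossible. Hence the width is zero. By Lemma \ref{lem-lambda}.3, $Y$ is $M$-pointed for $M=\la T-T\ra$.

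Fix $i\in[1,d]\setminus\{j\}$. Then $g_i\notin M$, because $\{0,g_i\}$ is a summand of $Y$. The set $V$ has exactly one partial $M$-slice, of size two. Lemma \ref{lem-lambda}.1 with $u=g_i$ therefore gives $|M|=3$. We have shown that, in any optimal setpartition, a pair and a singleton outside it form a coset of order three.

Apply this to $A_i$ and each of the three splittings of $T$. At least one element of $T$ is outside $A_i$, so $g_i$ has order three and $T\subseteq a_i+\la g_i\ra$. This contradicts $g_i\notin M$.

Thus every singleton lies in every pair. The pairs are not all equal, since $g_1,\ldots,g_d$ are not smooth. So the singletons all have the same value $s$, and \eqref{eq-formal} applies with $Z=\{s\}$.
\end{proof}

We finish with the examples showing that the bounds are sharp.

\begin{proof}[Proof of Corollary \ref{cor}]
An equitable setpartition has $r$ sets of size $k+1$ and $n-r$ sets of size $k$, so $\nu(\sA)\leq\max\{r,n-r\}$. If $k=2$, then $\nu(\sA)\leq r$, as a pair is never pointed. All the lower bounds now follow from Theorems \ref{thm-main} and \ref{thm-short}.

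For the upper bounds, take $X=\{0\}$. For $1\leq t<n$, let
$$T_t=(-1)^{[t]}\bdot0^{[n-t]}\bdot1^{[t]}\in\mathcal F(\Z).$$
Then $\Sigma_n(T_t)=-\Sigma_t(T_t)=[-t,t]$. In any setpartition of $T_t$ into $n$ sets,
$$\sum_i(\max A_i-\min A_i)\leq2\sum_i(|A_i|-1)=2t.$$
Equality requires every set that is not a singleton to be $\{-1,1\}$, and then the sumset has $t+1$ elements. So the sumset always has at most $2t$ elements and is never $\Sigma_n(T_t)$. Taking $t=r$ proves Item 1.

Next let $q\geq2t+1$ and $G=\Z\times\Z/q\Z$. Place $T_t$ in the subgroup $K=\{0\}\times\Z/q\Z$. Append $n$ copies of each element of $(1,0)+K$, and delete any $j$ of the appended terms. The resulting sequence $S$ has length $m=(q+1)n+t-j$. The set $\Sigma_n(S)\cap K$ has $2t+1$ elements, whereas the sumset of any setpartition has at most $2t$ elements in $K$. So this sumset is never $\Sigma_n(S)$, and its size is at most $nq+2t$. Hence
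$$\gamma(n,m)\leq t-1+j.$$
For $k\geq n+2$, choose
$$(q,t,j)=\begin{cases}(k-1,\,1,\,1)&\text{if }r=0,\\(k-1,\,r,\,0)&\text{if }1\leq r\leq n/2,\\(k,\,1,\,n-r+1)&\text{if }r>n/2.\end{cases}$$
The resulting upper bounds are $1$, $r-1$ and $n-r+1$, respectively, which proves Item 3.
\end{proof}

\end{document}
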